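\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of stability of multi-solitons]{\bf A short proof of $L^2$ stability of multi-solitons in the cubic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Contreras and Pelinovsky on orbital stability
of multi-solitons in the focusing cubic NLS (nonlinear Schr\"{o}dinger) equation.
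The proof treats all $n$-solitons at once and needs no weight on the initial data.
It uses polynomial interpolation, one Volterra equation, and the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing cubic NLS (nonlinear Schr\"{o}dinger) equation on the line,
\begin{equation}
\label{NLS}
i \partial_t q + \partial_x^2 q + 2 |q|^2 q = 0.
\end{equation}
We use two standard results on its Cauchy problem (see also the book \cite{Caz}).
First, each $q_0 \in L^2(\R)$ generates a unique solution
$q \in C(\R,L^2) \cap L^8_{\rm loc}(\R,L^4)$, the mass $\| q(\cdot,t) \|_{L^2}^2$ does not depend on $t$,
and the map $q_0 \mapsto q(\cdot,t)$ is continuous in $L^2(\R)$ for each $t$ \cite{Tsutsumi}.
Second, if $q_0 \in H^3(\R)$, then $q \in C(\R,H^3) \cap C^1(\R,H^1)$ \cite{Caz,Kato}.

Zakharov and Shabat \cite{ZS} integrated equation (\ref{NLS}) and found its $n$-soliton solutions.
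Such a solution is determined by $n$ eigenvalues $z_j = \xi_j + i \eta_j$ with $\eta_j > 0$,
together with $n$ positions $x_j$ and $n$ phases $\theta_j$. The formula is given in Section \ref{sec-solitons}.

Orbital stability of $n$-solitons in $H^n(\R)$ is due to Kapitula \cite{Kap}.
Mizumachi and Pelinovsky \cite{MP} used the B\"{a}cklund transformation to prove stability of
$1$-solitons in $L^2(\R)$; see also Hoffman and Wayne \cite{HW} on this method.
Contreras and Pelinovsky \cite{CP} obtained $L^2$ stability of $n$-solitons under perturbations
that are small in the weighted norm $\| u \|_{L^{2,s}} := \| (1+x^2)^{s/2} u \|_{L^2}$ with $s > \frac{1}{2}$.
Their proof combines the dressing transformation with the inverse scattering transform, and
its central estimate comes from expansions of determinants, written out in detail for $n = 2$.
Asymptotic stability in weighted spaces was studied by Cuccagna and Pelinovsky \cite{CuP}
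and by Saalmann \cite{Saalmann}.

Koch and Tataru \cite{KT} later proved a much more general theorem: multi-solitons are stable in
$H^s(\R)$ for every $s > -\frac{1}{2}$, with constants that remain uniform when eigenvalues collide.
Their proof rests on trace formulas and on an extensive study of the maps that add and remove solitons.

Our aim is an elementary proof of the main theorem of \cite{CP}, in the following form.

\begin{theorem}
\label{theorem-main}
Fix an $n$-soliton $q^S$ with parameters $\{ \xi_j, \eta_j, x_j, \theta_j \}_{j=1}^n$,
whose eigenvalues $\xi_j + i \eta_j$ are distinct. There are constants $\epsilon_0, C > 0$
with the following property. Let $q$ be the solution of (\ref{NLS}) with initial data $q_0 \in L^2(\R)$, and suppose that
\begin{equation}
\label{closeness}
\epsilon := \| q_0 - q^S(\cdot,0) \|_{L^2} < \epsilon_0.
\end{equation}
Then there is an $n$-soliton $q^{S'}$, with parameters $\{ \xi_j', \eta_j', x_j', \theta_j' \}_{j=1}^n$, for which
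\begin{equation}
\label{bound-parameters}
\max_{1 \leq j \leq n} \left| (\xi_j',\eta_j',x_j',\theta_j') - (\xi_j,\eta_j,x_j,\theta_j) \right| \leq C \epsilon
\end{equation}
and
\begin{equation}
\label{bound-solution}
\sup_{t \in \R} \| q(\cdot,t) - q^{S'}(\cdot,t) \|_{L^2} \leq C \epsilon.
\end{equation}
\end{theorem}

\begin{rem}
Since $\| u \|_{L^2} \leq \| u \|_{L^{2,s}}$, Theorem \ref{theorem-main} contains
\cite[Theorem 1.1]{CP} for every $s > \frac{1}{2}$. Stability without the weight is already
known from \cite{KT}, so the contribution of this paper is the proof.
We do not recover the results of \cite{KT} on colliding eigenvalues or on other Sobolev norms.
\end{rem}

The proof is based on an inequality in which time does not appear. If a potential $q \in L^2(\R)$
has eigenvalues $z_1,\ldots,z_n$ with norming constants $b_1,\ldots,b_n$, and $S(z,b)$ is the
multi-soliton profile with the same data, then
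\begin{equation}
\label{key}
\| q - S(z,b) \|_{L^2}^2 \leq C \Big( \| q \|_{L^2}^2 - 4 \sum_{j=1}^n \im z_j \Big),
\end{equation}
where $C$ does not depend on $b$. The right side is conserved by (\ref{NLS}). It is also
a smooth nonnegative function of $q$ that vanishes at $q^S(\cdot,0)$, hence it is $\mathcal{O}(\epsilon^2)$.

Two observations make the proof of (\ref{key}) short. The first is that the dressing matrix solves an interpolation
problem for polynomials with quaternion coefficients, and all the algebra follows from counting the zeros of one determinant.
The second is that the dressing formula is a smooth function on a \emph{compact} set,
a product of $n$ spheres. It is therefore Lipschitz, wherever the solitons are located.
This replaces the expansions in \cite[Section 5]{CP} and, for distinct eigenvalues in $L^2(\R)$,
the analysis of the soliton addition map in \cite{KT}. Since the dressing is applied only at a fixed time,
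we do not need to know that it maps solutions of (\ref{NLS}) to solutions. No reflection coefficient,
Riemann--Hilbert problem, trace formula, or modulation argument is used.

Several ingredients are borrowed, although we prove all of them. The plan of removing the solitons
and putting them back is that of \cite{MP,CP,KT}. The estimates on Jost solutions with small $L^2$ potentials,
and the dressing by their linear combinations, follow \cite{MP,CP}. The polynomial form of the dressing method
\cite{ZS-dressing} is due to Neugebauer and Meinel \cite{NM}; see the review \cite{Cieslinski}.
The use of a conserved quantity minus the contribution of the eigenvalues, which is minimal at multi-solitons,
comes from Koch and Tataru \cite{KT}, and Killip and Visan \cite{KV} use a related variational principle for the KdV equation.
Deriving the sign of this quantity by removing eigenvalues is analogous to the commutation argument
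of Benguria and Loss \cite{BL}.

Section \ref{sec-dressing} sets up the dressing transformation. Section \ref{sec-Jost} constructs
the Jost solutions and follows them in time. Multi-solitons are described in Section \ref{sec-solitons}.
Inequality (\ref{key}) is proved in Section \ref{sec-distance}, and Theorem \ref{theorem-main}
is deduced from it in Section \ref{sec-stability}.

\section{Dressing transformation}
\label{sec-dressing}

For $q \in L^2_{\rm loc}(\R)$ and $\lambda \in \C$, the Zakharov--Shabat (ZS) system is
\begin{equation}
\label{ZS}
\partial_x \psi = U_q(\lambda) \psi, \qquad U_q(\lambda) := -i \lambda \sigma_3 + Q(q),
\end{equation}
where
$$
\sigma_3 := \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad
Q(q) := \begin{pmatrix} 0 & q \\ -\bar{q} & 0 \end{pmatrix}.
$$
Solutions $\psi : \R \to \C^2$ are locally absolutely continuous, and a nonzero solution vanishes nowhere.
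The Wronskian $\det(\psi,\phi)$ of two solutions is constant in $x$, because $U_q$ has zero trace.
We write $e_1, e_2$ for the standard basis of $\C^2$, $\langle v,w \rangle := \bar{v}_1 w_1 + \bar{v}_2 w_2$
for the inner product, and $|\cdot|$ for the corresponding norms of vectors and operators.

Let
$$
\HH := \left\{ \begin{pmatrix} \alpha & \beta \\ -\bar{\beta} & \bar{\alpha} \end{pmatrix} : \; \alpha, \beta \in \C \right\}
$$
be the real algebra of quaternions, and let $\HH[\lambda]$ be the algebra of polynomials in the complex variable $\lambda$
with coefficients in $\HH$. Note that $U_q \in \HH[\lambda]$ at each $x$. For a scalar polynomial $A$,
we denote by $A^*$ the polynomial with conjugate coefficients.

Let $\ZZ$ be the set of $n$-tuples $z = (z_1,\ldots,z_n)$ of distinct points $z_j = \xi_j + i \eta_j$
in the open upper half-plane $\C^+$. Given $z \in \ZZ$, we set
$$
p(\lambda) := \prod_{j=1}^n (\lambda - z_j), \qquad P_+ := \diag(p,p^*), \qquad P_- := \diag(p^*,p).
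$$

\begin{prop}
\label{prop-interpolation}
Let $z \in \ZZ$, and let $v = (v_1,\ldots,v_n)$ be an $n$-tuple of nonzero vectors in $\C^2$.
\begin{itemize}
\item[(a)] If $R \in \HH[\lambda]$ has degree less than $n$ and $R(z_j) v_j = 0$ for all $j$, then $R = 0$.
\item[(b)] There is a unique polynomial
$$
T[z,v](\lambda) = \lambda^n I + \lambda^{n-1} T_1 + \cdots + T_n \in \HH[\lambda]
$$
such that $T[z,v](z_j) v_j = 0$ for all $j$. Its coefficients are smooth in $(z,v)$ and depend on $v_j$ only
through the line $\C v_j$. Its determinant is $p p^*$. It equals $P_+$ if all $v_j = e_1$, and $P_-$ if all $v_j = e_2$.
\item[(c)] The function $F(z,v) := 2i (T_1)_{12}$ satisfies
\begin{equation}
\label{Lipschitz}
|F(z,v) - F(z,w)| \leq C \sum_{j=1}^n \frac{|\det(v_j,w_j)|}{|v_j| \, |w_j|}
\end{equation}
for all such $n$-tuples $v$ and $w$, with one constant $C$ for all $z$ in a compact subset of $\ZZ$.
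\end{itemize}
\end{prop}

\begin{proof}
Let $R \in \HH[\lambda]$ be nonzero of degree $d$, with first row $(A,B)$. Then $\det R = A A^* + B B^*$
has real coefficients and degree exactly $2d$. If $R(z_j) v_j = 0$ for all $j$, then $\det R$ vanishes at each $z_j$,
hence also at each $\bar{z}_j$. Thus $d \geq n$, which proves (a).

By (a), the real-linear map $R \mapsto (R(z_j) v_j)_{j=1}^n$, defined on the polynomials of degree less than $n$ in $\HH[\lambda]$,
is injective. Its domain and its target $(\C^2)^n$ both have real dimension $4n$, so it is bijective.
This gives existence and uniqueness of $T[z,v]$, and Cramer's rule gives smoothness. The determinant is monic of degree $2n$
and vanishes at all $z_j$ and $\bar{z}_j$, so it equals $p p^*$. The other claims in (b) follow from uniqueness.

The function $F(z,\cdot)$ is smooth on the compact product of $n$ unit spheres of $\C^2$. Hence it is Lipschitz there,
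uniformly for $z$ in a compact set. By (b), we may rescale the vectors so that $|v_j| = |w_j| = 1$ and
$c_j := \langle v_j, w_j \rangle \in [0,1]$. Then
$$
|v_j - w_j|^2 = 2(1 - c_j) \leq 2 (1 - c_j^2) = 2 |\det(v_j,w_j)|^2,
$$
and (c) follows.
\end{proof}

The dressing transformation is obtained by letting the vectors $v_j$ solve the ZS system.
Limits of polynomials are understood coefficient by coefficient.

\begin{prop}
\label{prop-dressing}
Let $u \in L^2(\R)$ and $z \in \ZZ$, and let $v_j$ be a nonzero solution of $\partial_x v_j = U_u(z_j) v_j$ for each $j$.
Define $T := T[z,v(x)]$ and $q := u + F(z,v(x))$. Then
\begin{equation}
\label{intertwining}
\partial_x T = U_q T - T U_u.
\end{equation}
If $T \to P_{\pm}$ as $x \to \pm \infty$, then $q \in L^2(\R)$ and
\begin{equation}
\label{mass}
\| q \|_{L^2}^2 = \| u \|_{L^2}^2 + 4 \sum_{j=1}^n \eta_j.
\end{equation}
If instead $T \to P_{\mp}$ as $x \to \pm \infty$, the same holds with $-4$ in place of $4$.
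\end{prop}

\begin{proof}
The coefficients of $T$ are locally absolutely continuous in $x$. Let $(\alpha,\beta)$ be the first row of $T_1$,
so that $q - u = 2 i \beta$. For almost every $x$, consider
$$
R := \partial_x T + T U_u - U_q T \in \HH[\lambda].
$$
The terms of degree $n+1$ cancel, and the coefficient of $\lambda^n$ is
$$
i [\sigma_3,T_1] + Q(u) - Q(q) = Q(2 i \beta + u - q) = 0.
$$
Moreover, $R(z_j) v_j = (\partial_x - U_q(z_j)) (T(z_j) v_j) = 0$ for all $j$.
Hence $R = 0$ by Proposition \ref{prop-interpolation}(a), which is (\ref{intertwining}).

Commutators with $\sigma_3$ have zero diagonal, so the $(1,1)$ entry of the coefficient of $\lambda^{n-1}$ in $R$ gives
$\partial_x \alpha = \beta \bar{u} - q \bar{\beta}$. Therefore,
$$
2 i \partial_x \alpha = (q - u) \bar{u} + q (\bar{q} - \bar{u}) = |q|^2 - |u|^2.
$$
It remains to integrate over $[-L,L]$ and let $L \to \infty$, noting that
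$\alpha = -\sum_j z_j$ for $P_+$ and $\alpha = -\sum_j \bar{z}_j$ for $P_-$.
\end{proof}

\section{Jost solutions and their time evolution}
\label{sec-Jost}

We need the Jost solutions only for $\lambda \in \C^+$, where square integrability of the potential is sufficient.
Below, $C_b$ is the space of bounded continuous functions on $\R$, and smoothness in $q$ refers to $L^2(\R)$ as a real Banach space.

\begin{prop}
\label{prop-Jost}
For $q \in L^2(\R)$ and $\lambda \in \C^+$, the ZS system (\ref{ZS}) has unique solutions $f_q(\lambda)$ and $g_q(\lambda)$ such that
$$
\lim_{x \to -\infty} e^{i \lambda x} f_q = e_1, \qquad \lim_{x \to +\infty} e^{-i \lambda x} g_q = e_2.
$$
The matrix $N = N_q(\lambda)$ with columns $e^{i \lambda x} f_q$ and $e^{-i \lambda x} g_q$ is a smooth $C_b$-valued function of $(q,\lambda)$,
holomorphic in $\lambda$. If $\| q \|_{L^2} \leq 1$ and $\lambda$ lies in a fixed compact subset of $\C^+$, then
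\begin{equation}
\label{Jost-bound}
\| N - I \|_{L^{\infty}} + \| N_{12} \|_{L^2} + \| N_{21} \|_{L^2} \leq C \| q \|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
It is enough to treat $f_q$, since $g_q$ is obtained from it by replacing $q(x)$ with $\bar{q}(-x)$, reflecting $x$,
and exchanging the two components. Two solutions with the behavior prescribed for $f_q$ have Wronskian
$\mathcal{O}(e^{2 x \im \lambda})$ as $x \to -\infty$. The Wronskian is thus zero, and uniqueness follows.

For $m = e^{i \lambda x} f_q$, the ZS system reads $\partial_x m_1 = q m_2$ and $\partial_x m_2 = 2 i \lambda m_2 - \bar{q} m_1$.
With $k_{\lambda}(x) := e^{2 i \lambda x} \mathbf{1}_{x > 0}$, we solve it in the form
$$
m_2 = - k_{\lambda} * (\bar{q} m_1), \qquad m_1 = 1 + K m_1, \qquad
(K h)(x) := - \int_{-\infty}^x q \cdot \big( k_{\lambda} * (\bar{q} h) \big) \, dy.
$$
The function $\rho := |q| \, (|k_{\lambda}| * |q|)$ satisfies $\| \rho \|_{L^1} \leq \| q \|_{L^2}^2 / (2 \im \lambda)$
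by Young's inequality, and
$$
|(K h)(x)| \leq \int_{-\infty}^x \rho(y) \sup_{y' \leq y} |h(y')| \, dy.
$$
By induction, the norm of $K^l$ on $C_b$ is at most $\| \rho \|_{L^1}^l / l!$. Hence $I - K$ is invertible, and $m_1 := (I-K)^{-1} 1$ satisfies
$$
\| m_1 - 1 \|_{L^{\infty}} \leq e^{\| \rho \|_{L^1}} - 1, \qquad \lim_{x \to -\infty} m_1(x) = 1.
$$
As a convolution of two $L^2$ functions, $m_2$ is continuous and vanishes at infinity. Also,
$$
\| m_2 \|_{L^2} + \| m_2 \|_{L^{\infty}} \leq \big( \| k_{\lambda} \|_{L^1} + \| k_{\lambda} \|_{L^2} \big) \| q \|_{L^2} \| m_1 \|_{L^{\infty}}.
$$
This proves existence and (\ref{Jost-bound}). Finally, $K$ is a bounded multilinear function of $(q,\bar{q},k_{\lambda})$,
and $\lambda \mapsto k_{\lambda} \in L^1 \cap L^2$ is holomorphic. Thus $(I-K)^{-1}$, and with it $m$,
is smooth in $(q,\lambda)$ and holomorphic in $\lambda$.
\end{proof}

\begin{corollary}
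\label{cor-transfer}
Let $u, q \in L^2(\R)$, and let $T$ be a matrix polynomial that satisfies (\ref{intertwining}) and tends to $P_{\pm}$ as $x \to \pm \infty$.
Then, for all $\lambda \in \C^+$,
\begin{equation}
\label{transfer}
T f_u = p^* f_q, \qquad T g_u = p^* g_q.
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{intertwining}), $T f_u$ and $T g_u$ solve the ZS system with potential $q$.
Since $P_- e_1 = p^* e_1$, $P_+ e_2 = p^* e_2$, and $p^* \neq 0$ in $\C^+$, uniqueness in Proposition \ref{prop-Jost} gives (\ref{transfer}).
\end{proof}

The zeros of the Wronskian $a_q(\lambda) := \det(f_q,g_q)$ in $\C^+$ are called the eigenvalues of $q$.
For $z \in \ZZ$ and $b \in (\C \setminus \{0\})^n$, we say that \emph{$q$ has bound states $(z,b)$} if
\begin{equation}
\label{bound-states}
f_q(z_j) = b_j \, g_q(z_j), \qquad 1 \leq j \leq n.
\end{equation}
The numbers $b_j$ are the norming constants. The potential is allowed to have other eigenvalues as well.
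The evolution of $(z,b)$ is classical \cite{ZS}, and we include the argument because our potentials need not be in $L^1(\R)$.

\begin{prop}
\label{prop-time}
Let $q$ be the solution of (\ref{NLS}) with $q_0 \in H^3(\R)$. If $q_0$ has bound states $(z,b)$,
then $q(\cdot,t)$ has bound states $(z,b(t))$ for every $t \in \R$, where
\begin{equation}
\label{evolution}
b_j(t) := b_j \, e^{4 i z_j^2 t}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda = z_j$, and write $U$, $f$, and $g$ for the ZS matrix and the Jost solutions of $q(\cdot,t)$.
Equation (\ref{NLS}) is equivalent to $\partial_t U - \partial_x V + [U,V] = 0$, where
$$
V := i (|q|^2 - 2 \lambda^2) \sigma_3 + 2 \lambda Q(q) + i \sigma_3 Q(\partial_x q).
$$
By Proposition \ref{prop-Jost}, $m = e^{i \lambda x} f$ is a $C^1$ function of $t$ with values in $C_b$.
The difference $m - e_1$ stays in the closed subspace of functions vanishing at $-\infty$, so $\partial_t m$ vanishes at $-\infty$ too.
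Differentiating the integrated form of (\ref{ZS}) in $t$, we find that $h := \partial_t f - V f$ satisfies
$$
\partial_x h - U h = (\partial_t U - \partial_x V + [U,V]) f = 0.
$$
Since $q$ and $\partial_x q$ vanish at infinity, $e^{i \lambda x} h \to 2 i \lambda^2 e_1$ as $x \to -\infty$.
By uniqueness, $h = 2 i \lambda^2 f$. The same argument at $+\infty$ applies to $g$, and we obtain
$$
\partial_t f = (V + 2 i \lambda^2) f, \qquad \partial_t g = (V - 2 i \lambda^2) g.
$$
Thus $\psi := f - b_j(t) g$ solves the linear equation $\partial_t \psi = (V + 2 i \lambda^2) \psi$ at each $x$.
It is zero at $t = 0$, hence for all $t$.
\end{proof}

\section{Multi-solitons and their bound states}
\label{sec-solitons}

Multi-solitons are the result of dressing the zero potential. For $z \in \ZZ$ and $b \in (\C \setminus \{0\})^n$, we define
\begin{equation}
\label{profile}
S(z,b)(x) := F(z,w(x)), \qquad
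w_j(x) := \begin{pmatrix} e^{-i z_j x} \\ - b_j e^{i z_j x} \end{pmatrix} = f_0(z_j) - b_j g_0(z_j).
\end{equation}
The $n$-soliton with parameters $\{ \xi_j,\eta_j,x_j,\theta_j \}_{j=1}^n$ is
\begin{equation}
\label{n-soliton}
q^S(\cdot,t) = S(z,b(t)), \qquad z_j = \xi_j + i \eta_j, \qquad b_j = - e^{-2 i (z_j x_j + \theta_j)},
\end{equation}
with $b(t)$ given by (\ref{evolution}).

\begin{prop}
\label{prop-solitons}
The potential $S = S(z,b)$ belongs to $L^2(\R)$, has bound states $(z,b)$, and satisfies
$$
\| S \|_{L^2}^2 = 4 \sum_{j=1}^n \eta_j, \qquad a_S(\lambda) = \prod_{j=1}^n \frac{\lambda - z_j}{\lambda - \bar{z}_j}.
$$
\end{prop}

\begin{proof}
The line $\C w_j(x)$ tends to $\C e_1$ as $x \to +\infty$ and to $\C e_2$ as $x \to -\infty$.
Hence $T = T[z,w(x)] \to P_{\pm}$ as $x \to \pm \infty$, and Proposition \ref{prop-dressing} with $u = 0$ gives the mass of $S$.
By (\ref{transfer}), we have $a_S = \det T / (p^*)^2 = p/p^*$ and
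\[
p^*(z_j) \big( f_S(z_j) - b_j g_S(z_j) \big) = T(z_j) w_j = 0. \qedhere
\]
\end{proof}

\begin{rem}
Formula (\ref{n-soliton}) gives the $n$-solitons of \cite{CP} with the same parameters.
There they are defined by $q^S = -2 \sum_k r_{k,1} \bar{s}_{k,2}$, where
$$
s_k = \begin{pmatrix} e^{\varphi_k} \\ -e^{-\varphi_k} \end{pmatrix}, \qquad
\varphi_k = -i \bar{z}_k (x - x_k) - 2 i \bar{z}_k^2 t + i \theta_k,
$$
and the vectors $r_k$ are the unique solution of the system
\begin{equation}
\label{CP-system}
i s_k = \sum_{j=1}^n \frac{\langle s_j, s_k \rangle}{\bar{z}_k - z_j} \, r_j, \qquad 1 \leq k \leq n.
\end{equation}
To compare the two definitions, form $w_k$ with $b_k(t)$ and let $T = T[z,w]$.
Then $s_k$ is a multiple of $J \bar{w}_k$, where $J := Q(1)$, so $s_k$ is orthogonal to $w_k$.
The residue of $T/p$ at $z_k$ annihilates $w_k$, and therefore
$$
\frac{T(\lambda)}{p(\lambda)} = I + \sum_{k=1}^n \frac{i \, r_k \bar{s}_k^{\top}}{\lambda - z_k}
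$$
for some vectors $r_k$. Since $H J = J \bar{H}$ for $H \in \HH$, the condition $T(z_k) w_k = 0$ implies $T(\bar{z}_k) s_k = 0$,
which is (\ref{CP-system}). Expanding at $\lambda = \infty$ gives $2i (T_1)_{12} = -2 \sum_k r_{k,1} \bar{s}_{k,2}$, as required.
\end{rem}

\section{Distance from a potential to a multi-soliton}
\label{sec-distance}

We now prove inequality (\ref{key}). It holds for all potentials with the given bound states, with no smallness assumption.

\begin{prop}
\label{prop-key}
For each compact set $\Omega \subset \ZZ$ there is a constant $C > 0$ with the following property.
If $q \in L^2(\R)$ has bound states $(z,b)$ with $z \in \Omega$, then
$$
\| q - S(z,b) \|_{L^2}^2 \leq C \Big( \| q \|_{L^2}^2 - 4 \sum_{j=1}^n \eta_j \Big).
$$
In particular, the right side is nonnegative.
\end{prop}

\begin{proof}
All constants in this proof depend only on $\Omega$.

\medskip
\noindent
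\underline{Step 1: Removing the bound states.}
We apply Proposition \ref{prop-dressing} to the potential $q$ and the solutions $f_q(z_j)$.
This produces a polynomial $T$ and a potential $u$ with
\begin{equation}
\label{removal}
u = q + 2i (T_1)_{12}, \qquad \partial_x T = U_u T - T U_q.
\end{equation}
By (\ref{bound-states}), the line spanned by $f_q(z_j)$ tends to $\C e_1$ as $x \to -\infty$ and to $\C e_2$ as $x \to +\infty$.
Hence $T \to P_{\mp}$ as $x \to \pm \infty$, so that $u \in L^2(\R)$ and
$$
\delta^2 := \| u \|_{L^2}^2 = \| q \|_{L^2}^2 - 4 \sum_{j=1}^n \eta_j.
$$
Write $S = S(z,b)$. We must show that $\| q - S \|_{L^2} \leq C \delta$.
By Proposition \ref{prop-solitons}, $\| q \|_{L^2}^2 = \delta^2 + \| S \|_{L^2}^2$, and thus
$\| q - S \|_{L^2} \leq \delta + 2 \| S \|_{L^2} \leq \delta + C$. This settles the case where $\delta$ is bounded below by a positive constant.
By (\ref{Jost-bound}), we may therefore assume that $\delta \leq 1$ and $|N_u(z_j) - I| \leq \frac{1}{2}$ for all $x$ and $j$.

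\medskip
\noindent
\underline{Step 2: Putting them back.}
Let $T^{\sharp}$ be the adjugate of $T$, obtained by exchanging the diagonal entries and changing the signs of the other two.
The adjugate is linear, reverses products, preserves $\HH$, and changes the sign of matrices with zero trace.
Thus $T^{\sharp} \in \HH[\lambda]$ is monic of degree $n$, and (\ref{removal}) becomes
$$
q = u + 2i (T_1^{\sharp})_{12}, \qquad \partial_x T^{\sharp} = U_q T^{\sharp} - T^{\sharp} U_u.
$$
Moreover, $T^{\sharp} \to P_{\pm}$ as $x \to \pm \infty$. With $w_j$ as in (\ref{profile}), set
$$
v_j := f_u(z_j) - b_j g_u(z_j) = N_u(z_j) w_j, \qquad \mbox{so that} \quad |v_j| \geq \tfrac{1}{2} |w_j| > 0.
$$
By Corollary \ref{cor-transfer} and (\ref{bound-states}),
$$
T^{\sharp}(z_j) v_j = p^*(z_j) \big( f_q(z_j) - b_j g_q(z_j) \big) = 0.
$$
Uniqueness in Proposition \ref{prop-interpolation}(b) now shows that $T^{\sharp} = T[z,v]$. Consequently,
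\begin{equation}
\label{difference}
q - S = u + F(z,v) - F(z,w).
\end{equation}

\medskip
\noindent
\underline{Step 3: Comparing the two sets of lines.}
Fix $j$, and write $N = N_u(z_j)$ and $w_j = (\alpha,\beta)^{\top}$. Then
$$
\det(v_j,w_j) = N_{12} \beta^2 - N_{21} \alpha^2 + (N_{11} - N_{22}) \alpha \beta, \qquad
\frac{2 |\alpha \beta|}{|w_j|^2} = \sech(2 \eta_j x - \log |b_j|).
$$
Since $|v_j| \geq \frac{1}{2} |w_j|$, it follows that
$$
\frac{|\det(v_j,w_j)|}{|v_j| \, |w_j|} \leq 2 |N_{12}| + 2 |N_{21}| + |N_{11} - N_{22}| \sech(2 \eta_j x - \log |b_j|).
$$
The last factor has $L^2$ norm $\eta_j^{-1/2}$, whatever the value of $b_j$. By (\ref{Jost-bound}), the right side
therefore has $L^2$ norm at most $C \delta$. Inserting this into (\ref{Lipschitz}) and (\ref{difference}),
we obtain $\| q - S \|_{L^2} \leq C \delta$.
\end{proof}

\section{Proof of orbital stability}
\label{sec-stability}

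We are ready to prove Theorem \ref{theorem-main}. Let $(z,b)$ be the data (\ref{n-soliton}) of the given multi-soliton,
and let $S = q^S(\cdot,0)$.

We first choose the parameters of $q^{S'}$. By Proposition \ref{prop-Jost}, $a_{q_0}(\lambda)$ is smooth in $(q_0,\lambda)$
and holomorphic in $\lambda$. By Proposition \ref{prop-solitons}, each $z_j$ is a simple zero of $a_S$.
The implicit function theorem gives a ball $B \subset L^2(\R)$ centered at $S$, and smooth functions
$z_j' = \xi_j' + i \eta_j'$ of $q_0 \in B$, such that $a_{q_0}(z_j') = 0$ and $z_j'(S) = z_j$.
The two Jost solutions of $q_0$ at $z_j'$ are proportional, with the nonzero ratio
$$
b_j' = \frac{\langle g_{q_0}(z_j'), f_{q_0}(z_j') \rangle}{|g_{q_0}(z_j')|^2} \bigg|_{x = 0}.
$$
This ratio is smooth in $q_0$, and $b_j'(S) = b_j$ by Proposition \ref{prop-solitons}. Inverting (\ref{n-soliton}), we put
$$
x_j' := \frac{\log |b_j'|}{2 \eta_j'}, \qquad \theta_j' := - \xi_j' x_j' - \frac{1}{2} \arg(-b_j'),
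$$
with the branch of the argument for which $\theta_j'(S) = \theta_j$.

Now take the radius $\epsilon_0$ of $B$ so small that $z'$ stays in a compact set $\Omega \subset \ZZ$
and all these parameters have bounded first and second derivatives on $B$. Then every $q_0 \in B$ has bound states $(z',b')$,
and the mean value theorem gives (\ref{bound-parameters}). The corresponding $n$-soliton is
$q^{S'}(\cdot,t) = S(z',b'(t))$, where $b_j'(t) = b_j' e^{4 i (z_j')^2 t}$.

Next, consider the smooth function
$$
\Delta(q_0) := \| q_0 \|_{L^2}^2 - 4 \sum_{j=1}^n \eta_j'(q_0), \qquad q_0 \in B.
$$
It is nonnegative by Proposition \ref{prop-key}, and $\Delta(S) = 0$ by Proposition \ref{prop-solitons}.
Hence its first derivative vanishes at $S$, and Taylor's formula gives
\begin{equation}
\label{quadratic}
\Delta(q_0) \leq C \epsilon^2.
\end{equation}

Finally, fix $t \in \R$. We claim that $q(\cdot,t)$ has bound states $(z',b'(t))$, that is,
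$$
f_{q(\cdot,t)}(z_j') = b_j'(t) \, g_{q(\cdot,t)}(z_j'), \qquad 1 \leq j \leq n.
$$
For $q_0 \in B \cap H^3(\R)$, this is Proposition \ref{prop-time}. At each $x$, both sides depend continuously on $q_0 \in B$,
by Proposition \ref{prop-Jost} and continuity of the flow in $L^2(\R)$. The claim therefore extends to all of $B$ by density.
Applying Proposition \ref{prop-key} to $q(\cdot,t)$, and using conservation of mass and (\ref{quadratic}), we arrive at
$$
\| q(\cdot,t) - q^{S'}(\cdot,t) \|_{L^2}^2 \leq C \Big( \| q(\cdot,t) \|_{L^2}^2 - 4 \sum_{j=1}^n \eta_j' \Big)
= C \Delta(q_0) \leq C' \epsilon^2.
$$
The constants do not depend on $t$, because the constant in Proposition \ref{prop-key} does not depend on the norming constants.
This is (\ref{bound-solution}), and Theorem \ref{theorem-main} follows. \qed

\begin{rem}
In \cite{CP}, the weight on the initial data serves to apply the inverse scattering transform and
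to ensure that $q_0$ has exactly $n$ eigenvalues. The argument above never counts eigenvalues.
If the perturbation creates additional ones, they remain in the potential $u$ of Section \ref{sec-distance},
whose mass is $\Delta(q_0)$.
\end{rem}

\end{document}
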